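\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=24mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\Lg}{\mathcal L}
\newcommand{\qf}{\mathsf q}
\newcommand{\tW}{\widetilde W}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
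\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
\large\bf On the Cram\'er--von Mises statistic of Wigner matrices without smoothing
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.4cm}
\begin{center}
\begin{minipage}{0.8\textwidth}\footnotesize
The Cram\'er--von Mises statistic $\cA_N$ of an $N\times N$ Wigner matrix is the squared $L^2$-distance between its empirical spectral distribution function and the semicircle law. We prove the limit law for $N^2(\cA_N-\E\cA_N)$ conjectured by Bao and He, and we compute $N^2\E\cA_N$ up to $o(1)$. We do the same for the smoothed statistic on every scale $\omega\to0$, where previously only the scales $N^{-\alpha}$ with $\alpha<1/3$ had been treated. Only four moments of the entries are used. For identically distributed entries we show that a finite fourth moment is also necessary.
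\end{minipage}
\end{center}

\section{Introduction and main results}

\subsection{Background}
Let $H$ be an $N\times N$ Hermitian matrix whose entries $H_{ij}=N^{-1/2}x_{ij}$, $i\le j$, are independent. We consider the following conditions, in which $\sigma\ge0$ and $m_4$ are fixed.
\begin{enumerate}
\item[(W1)] $\E x_{ij}=0$ and $\E x_{ii}^2=\sigma^2$ for all $i,j$, and $\E|x_{ij}|^2=1$ for $i<j$. Either $H$ is real ($\beta=1$), or $\E x_{ij}^2=0$ for $i<j$ ($\beta=2$).
\item[(W2)] $\E|x_{ij}|^4=m_4$ for $i<j$. The variables $|x_{ij}|^4$ ($i<j$) and $x_{ii}^2$, indexed by $i,j,N$, are uniformly integrable.
\end{enumerate}
The laws of the entries may depend on $i,j,N$ and may be discrete. If there is one fixed law on the diagonal and one above it, (W2) only says that $\E|x_{12}|^4<\infty$. We put
\[
\kappa:=m_4+\beta-4,\qquad d:=\sigma^2+\beta-3 .
\]
Both parameters vanish for the GOE and the GUE. For a Hermitian matrix $A$, let $F_A(E)$ be the fraction of its eigenvalues in $(-\infty,E]$. Let $F$ be the distribution function with density $\frac1{2\pi}\sqrt{(4-E^2)_+}$. The Cram\'er--von Mises (CvM) statistic of $H$ is
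\[
\cA_N:=\int\big(F_H(E)-F(E)\big)^2\dd F(E).
\]

For an independent sample, the limit law of such a statistic comes from Donsker's theorem. For eigenvalues, $N(F_H-F)$ approaches a log-correlated Gaussian field \cite{Jo,BY}, which is not an $L^2$ function. As a result $N^2\cA_N$ diverges logarithmically, and each dyadic scale between $1/N$ and $1$ contributes an amount comparable to its fluctuation.

Bao and He \cite{BH} smoothed $F_H-F$ on the scale $\omega=N^{-\alpha}$. They found the limit law of the resulting statistic for $0<\alpha<1/3$, assuming that all moments of the $x_{ij}$ are bounded. They conjectured that $N^2(\cA_N-\E\cA_N)$ has the same limit \cite[Conjecture 6.1]{BH}. They also raised the problem of finding the constant term of $N^2\E\cA_N$, without which the limit law cannot be used in a test.

To our knowledge, the limit law without smoothing has been obtained only for exactly solvable analogues: the CUE in \cite{BH}, and the other compact classical groups by Borda \cite{Bo}. For Wigner matrices matching four Gaussian moments, Dallaporta \cite{Da} bounded the expected squared Wasserstein distance by $CN^{-2}\log N$. Landon and Sosoe compared the variance of a bulk eigenvalue with its GOE value to constant order \cite{LS1}. For smooth entry laws they proved a central limit theorem for bulk test functions in $H^{1/2+\eps}$ \cite{LS2}. From it Cipolloni and Lopatto \cite{CL} deduced that the centered counting function converges in the bulk in $H^{-s}$ for every $s>0$. The CvM statistic is a renormalized norm at the endpoint $s=0$, which these results do not reach.

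\subsection{The statistic on all scales and main results}
Set
\[
n_A(E):=N\big(F(E)-F_A(E)\big),\qquad X_A(\theta):=n_A(2\cos\theta),\qquad \Phi(\theta):=1-F(2\cos\theta),\qquad 0<\theta<\pi,
\]
so that $\Phi'(\theta)=\frac2\pi\sin^2\theta$. Functions $X$ on $(0,\pi)$ are extended to be odd and $2\pi$-periodic. Let $P_\omega$ be the Poisson operator that multiplies $\sin k\theta$ by $(1-\omega)^k$, and let $Q(X):=\int_0^\pi X^2\dd\Phi$.

\begin{defn}
For $\omega\in[0,1)$ we set $\cA_{N,\omega}:=N^{-2}Q(P_\omega X_H)$.
\end{defn}

Thus $\cA_{N,0}=\cA_N$. For $\omega>0$ this is the statistic of \cite{BH}, as one sees by comparing \eqref{eq:q} below with \cite[(3.3)]{BH}. Their matrix is $H/2$, and their parameter $c_4$ is $\kappa/16$.

Let $g_1,g_2,\dots$ be independent real Gaussian variables with means and variances
\begin{equation}\label{eq:ev}
e_k:=\frac{2-\beta}2\one(k\text{ even})+\frac d2\delta_{k2}+\frac\kappa2\delta_{k4},\qquad
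v_k:=\frac k{2\beta}+\frac d4\delta_{k1}+\frac\kappa2\delta_{k2}.
\end{equation}
With $\langle x\rangle:=x-\E x$, define the $L^2$-convergent series
\[
\mathcal Y:=\frac1{\pi^2}\bigg(\langle g_1^2\rangle+2\sum_{k\ge1}\frac{\langle g_k^2\rangle}{k^2}-2\sum_{k\ge1}\frac{\langle g_kg_{k+2}\rangle}{k(k+2)}\bigg).
\]
The centering involves the number variances of the sine processes. With $\mathsf s(u):=\frac{\sin\pi u}{\pi u}$, these are
\[
\Sigma_2(y):=y-\int_0^y\!\!\int_0^y\mathsf s(u-v)^2\dd u\dd v,\qquad
\Sigma_1(y):=2\Sigma_2(y)+\Big(\int_0^y\mathsf s\Big)^2-\int_0^y\mathsf s .
\]
We set
\[
\cD(y):=\int_0^\pi\!\!\int_0^\infty\Sigma_\beta\big(2yu\,\Phi'(\theta)\big)\frac{\mathrm du}{\pi(1+u^2)}\dd\Phi(\theta),\qquad y\ge0 .
\]
This function is continuous, and $\cD(0)=0$. Let $\gamma$ be Euler's constant. The classical expansion $\Sigma_2(y)=\pi^{-2}(\log 2\pi y+\gamma+1)+o(1)$, see \cite{Me}, and the identity $\int_0^\pi\log(4\sin^2\theta)\dd\Phi=1$ give
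\begin{equation}\label{eq:Dasym}
\cD(y)=\frac{\log 2y+\gamma+2}{\beta\pi^2}-\frac{2-\beta}8+o(1),\qquad y\to\infty .
\end{equation}
Finally, let
\[
\mathfrak b:=\frac{\gamma+5/2}{\beta\pi^2}-(2-\beta)\Big(\frac5{48}+\frac1{8\pi^2}\Big)+\frac{d\,(2d+18-3\beta)}{16\pi^2}+\frac{\kappa\,(3\kappa-6d+20+2\beta)}{96\pi^2}.
\]

\begin{thm}\label{thm:main}
Assume \textup{(W1)} and \textup{(W2)}. Let $\omega=\omega_N\in[0,1)$ be any sequence tending to $0$. Then
\[
N^2\big(\cA_{N,\omega}-\E\cA_{N,\omega}\big)\overset{d}{\longrightarrow}\mathcal Y
\qquad\text{and}\qquad
N^2\E\cA_{N,\omega}=\frac{\log N}{\beta\pi^2}+\mathfrak b-\cD(N\omega)+o(1).
\]
In particular, the CvM statistic itself satisfies
\[
N^2\cA_N-\frac{\log N}{\beta\pi^2}-\mathfrak b\overset{d}{\longrightarrow}\mathcal Y .
\]
\end{thm}

The moment assumption is sharp.

\begin{thm}\label{thm:converse}
Assume \textup{(W1)}. Suppose that the $x_{ij}$, $i<j$, have a common law and that the $x_{ii}$ have a common law, both independent of $N$. Then the sequence $N^2\cA_N-\frac{\log N}{\beta\pi^2}$ is tight if and only if $\E|x_{12}|^4<\infty$.
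\end{thm}

\begin{rem}
Substituting $g_k=e_k+\sqrt{v_k}Z_k$, with standard Gaussians $Z_k$, turns $\mathcal Y$ into the series of \cite[Conjecture 6.1]{BH}. Hence Theorem \ref{thm:main} proves that conjecture. By \eqref{eq:Dasym}, it also extends \cite[Theorem 1.2]{BH}, with the same centering, to all $\alpha<1$. For $N\omega\to0$ the centering is that of $\cA_N$, and $\cD$ describes the crossover at $\omega\asymp1/N$.
\end{rem}

As in \cite{BH}, the fluctuation comes from the first Chebyshev modes. The main point is that all modes above a small power of $N$ together contribute a deterministic amount. We show this without analyzing these modes individually. Their total is an average of squared increments of $X_H$. For the Gaussian ensembles, the convexity of the logarithmic interaction makes this average concentrate, with a failure probability that is exponentially small in a power of $N$. Such a bound survives a shift of the Gaussian measure, so it passes to every rigid matrix with a small Gaussian component. A moment comparison then removes that component. The few large entries of $H$ are frozen throughout, and their effect on the low modes is computed explicitly.

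Several ingredients are borrowed. The comparison method is due to Tao and Vu \cite{TV1} and Erd\H os, Yau and Yin \cite{EYY1}; it was used to prove a priori bounds in \cite{TV2,LY}. Conditioning on the large entries appears in \cite{LY,Ag,GNT}. The use of convexity together with rigidity goes back to \cite{ESY,BEY}. The shift inequality \eqref{eq:shift} is the Ornstein--Uhlenbeck case of Wang's Harnack inequality \cite{Wa}. The low modes are treated by cumulant expansion, as in \cite{LP,HK,LS1,BH}.

\subsection{Organization}
Section \ref{s:pre} collects notation and basic estimates. Section \ref{s:main} derives both theorems from Propositions \ref{p:comp}, \ref{p:high} and \ref{p:low}, which are proved in Sections \ref{s:comp}, \ref{s:high} and \ref{s:low}. Section \ref{s:disc} contains closing remarks. Appendix \ref{s:app} computes the number variance of the Gaussian ensembles.

\subsection{Conventions}
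We always take $N$ large. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(N^{-D})$ for every fixed $D$. We write $x\prec y$, or $x=O_\prec(y)$, if $|x|\le N^\delta y$ w.o.p.\ for every fixed $\delta>0$. Such statements are uniform in all parameters that are not fixed. Whenever we take expectations in them, the variables are bounded deterministically by a power of $N$. We write $\|X\|_2$ for the norm of $L^2((0,\pi),\mathrm d\theta)$.

We fix a sufficiently small absolute constant $\phi>0$ and set
\[
\Lg:=(\log N)^4,\quad L:=N^{6\phi},\quad t:=L^{-24},\quad s_0:=L^{-60},\quad \omega_0:=L^{-64},\quad M:=\lceil L^{65}\rceil .
\]
Positive constants $c,C$ may depend on $\phi$ and on the constants in the hypotheses. Constants called \emph{absolute} depend on neither.

\section{Preliminaries}\label{s:pre}

\subsection{The counting function and its Chebyshev coefficients}
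Let $T_k(\cos\theta)=\cos k\theta$, and put
\[
\tau_k(A):=k\int_0^\pi X_A(\theta)\sin k\theta\dd\theta=\int_{-2}^2n_A(E)\,\frac{\mathrm d}{\mathrm dE}T_k(E/2)\dd E .
\]
Then $X_A=\frac2\pi\sum_kk^{-1}\tau_k(A)\sin k\theta$. If $X=\frac2\pi\sum_{k\ge1}a_k\sin k\theta$ and $a_0:=0$, Parseval's identity for $X\sin\theta$ gives
\begin{equation}\label{eq:q}
Q(X)=\qf(a):=\frac1{\pi^2}\Big(2a_1^2+\sum_{k\ge0}(a_{k+2}-a_k)^2\Big)=\frac1{\pi^2}\Big(a_1^2+2\sum_{k\ge1}a_k^2-2\sum_{k\ge1}a_ka_{k+2}\Big).
\end{equation}
The form $\qf$ is nonnegative and bounded on $\ell^2$. We write $\qf(\cdot,\cdot)$ for the associated bilinear form. Note that $Q(P_\omega X)^{1/2}\le\min(\|X\|_2,\|X\|_\infty)$.

\begin{lem}\label{l:pert}
If $|y|\le R$ on $[-2,2]$ and $\int_{-2}^2|y|\le R\delta$, then $\|y(2\cos\cdot)\|_2\le CR\min(1,\delta)^{1/4}$. The hypotheses hold for $y=n_A-n_{A'}$ if $A-A'$ has rank at most $R$ and norm at most $\delta$.
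\end{lem}

\begin{proof}
Splitting at $\sin\theta=\sqrt\delta$ gives $\int_0^\pi|y(2\cos\theta)|\dd\theta\le CR\sqrt\delta$, which implies the first claim. The second follows from interlacing and Lidskii's inequality $\sum_i|\lambda_i(A)-\lambda_i(A')|\le\tr|A-A'|$.
\end{proof}

Let $G_A(z):=(A-z)^{-1}$ and $m(z):=\int(E-z)^{-1}\dd F(E)$, so that $m^2+zm+1=0$. For a function $\varphi$ on $\R$, let $\varphi^\eta$ be its convolution with $\frac\eta{\pi(x^2+\eta^2)}$. If $\varphi$ is real, Lipschitz and compactly supported, then
\begin{equation}\label{eq:xi}
\xi_A(z):=\tr G_A(z)-Nm(z)=-\int\frac{n_A(E)\dd E}{(E-z)^2},\qquad
\int n_A\,(\varphi^\eta)'=\frac1\pi\int\varphi(E)\im\xi_A(E+\ii\eta)\dd E .
\end{equation}
Suppose that $B$ is Hermitian and supported on $S\times S$, with $B_{SS}$ invertible. Differentiating $\log\det(1+BG)$, where $G=G_A$, gives
\begin{equation}\label{eq:rank}
\xi_{A+B}-\xi_A=-\tr\big[(B_{SS}^{-1}+G_{SS})^{-1}\partial_zG_{SS}\big].
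\end{equation}
We shall replace $G_{SS}$ by $mI$ in this formula, using $\|(B_{SS}^{-1}+m)^{-1}\|\le|\im m|^{-1}$. The right side then becomes a sum over the eigenvalues $b$ of $B$ of the terms
\begin{equation}\label{eq:yb}
-\partial_z\log(1+bm(z))=-\int\frac{y_b(E)\dd E}{(E-z)^2},\qquad y_b(E):=\frac1\pi\arg\big(1+bm(E+\ii0)\big).
\end{equation}
Here $|y_b|\le1$, and $y_b(E)=0$ for $|E|>2+|b|$. Since $m(2\cos\theta+\ii0)=-\ee^{-\ii\theta}$, expanding the logarithm yields
\begin{equation}\label{eq:chi}
\chi_k(b):=\int_{-2}^2y_b(E)\,\frac{\mathrm d}{\mathrm dE}T_k(E/2)\dd E=
\begin{cases}b^k/2,&|b|\le1,\\ (\sgn b)^k-b^{-k}/2,&|b|>1.\end{cases}
\end{equation}

\subsection{Green function estimates}
Throughout, $U$ denotes a GOE or GUE matrix with density proportional to $\exp(-\frac{\beta N}4\tr U^2)$. Eigenvalues are listed in decreasing order. We set $\vartheta_i:=\Phi^{-1}(i/N)$ and $\mu_i:=2\cos\vartheta_i$. We use two known results.

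\begin{thm}[Rigidity; \cite{EYY2}, {\cite[Theorems 2.8, 2.9]{BK}}]\label{thm:rig}
Let $H=U$, or let $H$ satisfy \textup{(W1)} with $\sigma=1$ and $|x_{ij}|\le C$. Then $\sup_E|n_H(E)|\prec1$ and $|\lambda_i(H)-\mu_i|\prec N^{-2/3}\min(i,N+1-i)^{-1/3}$.
\end{thm}

\begin{lem}[{\cite[Lemma 3.8]{EKYY}}]\label{l:lde}
Let $N^\phi\le q\le\sqrt N$. Let $a_i,b_i$, $i\le N$, be independent centered variables, bounded by $C/q$ and of variance at most $C/N$. For a deterministic vector $u$ and matrix $A$ we have $\sum_iu_ia_i\prec\|u\|/q$ and
\[
\Big|\sum_{i,j}a_iA_{ij}\bar a_j-\sum_iA_{ii}\E|a_i|^2\Big|+\Big|\sum_{i,j}a_iA_{ij}b_j\Big|\prec\frac{\max_{i,j}|A_{ij}|}q+\frac1N\Big(\sum_{i,j}|A_{ij}|^2\Big)^{1/2}.
\]
\end{lem}

We shall split $H$ into two matrices of the following kinds. Both are Hermitian, and real if $\beta=1$.

\begin{defn}
A random matrix $W$ with independent entries $W_{ij}$, $i\le j$, is \emph{admissible} if all entries are bounded by $N^{-\phi}$ and, for $i\ne j$,
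\begin{gather*}
|\E W_{ij}|+\Big|\E|W_{ij}|^2-\frac1N\Big|+\Big|\E W_{ij}^2-\frac{2-\beta}N\Big|\le CN^{-2+4\phi},\\
\E|W_{ij}|^3\le CN^{-3/2},\qquad\E|W_{ij}|^4\le C\Lg N^{-2},\qquad|\E W_{ii}|\le CN^{-1+\phi},\qquad\E W_{ii}^2\le CN^{-1}.
\end{gather*}
A deterministic matrix $B$ is \emph{sparse} if it has at most $N^{5\phi}$ nonzero entries, at most one in each row, and each nonzero entry $b$ satisfies $|b|\le\Lg$ and $||b|-1|\ge\Lg^{-4}$.
\end{defn}

The nonzero eigenvalues of a sparse matrix are its nonzero diagonal entries and the numbers $\pm|B_{ij}|\neq0$, $i<j$.

\begin{lem}\label{l:green}
If $W$ is admissible, $B$ is sparse and $G=G_{W+B}$, then $\sup_{|E|\le2}\max_{i,j}|G_{ij}(E+\ii\eta)|\prec1+(N\eta)^{-1}$ for $\eta>0$.
\end{lem}

\begin{proof}
Fix a small $\delta>0$, and let $z=E+\ii\eta$ with $|E|\le2$ and $N^{-1+\delta}\le\eta\le1$. Write $-1/m=\varrho\ee^{\ii\alpha}$, where $\varrho>1$. Since $E=(\varrho+\varrho^{-1})\cos\alpha$, we have $\im(-1/m)\ge\varrho-1$. This has two consequences. First, $|m^{-1}+b|\ge\max(\varrho-1,|\varrho-|b||)\ge\frac12||b|-1|$ for real $b$, so $\Pi:=(m^{-1}+B)^{-1}$ has norm at most $2\Lg^4$. Second, if $\im w>0$ then $|m-m^{-1}|\le4\im(-1/m)\le4|w-m^{-1}|$, and hence
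\begin{equation}\label{eq:stab}
|w-m|^2\le5|w-m||w-m^{-1}|=5|w^2+zw+1| .
\end{equation}

The matrix $B$ is block diagonal, with blocks of size one or two. Let $T$ range over the unions of one or two blocks, and let $G^{(T)}$ be the Green function of the minor with the indices in $T$ removed. Let $\Upsilon(z)$ be the largest modulus of an entry of $G$ or of any $G^{(T)}$. Put $\Psi:=N^{-\phi}+(N\eta)^{-1/2}$ and $m_N:=N^{-1}\tr G$. On the event $\Upsilon(z)\le\Lg^6$, Schur's formula gives
\[
(G_{TT})^{-1}=B_{TT}+W_{TT}-z-W_{TT^c}G^{(T)}W_{T^cT}=B_{TT}-z-m_N+O_\prec(\Psi).
\]
Indeed, centering the rows $W_{TT^c}$ costs $O_\prec(N^{-3/2+4\phi}/\eta)$. One then applies Lemma \ref{l:lde} conditionally on the minor, together with Ward's identity $\sum_j|G_{ij}|^2=\im G_{ii}/\eta$ and the bound $|\tr G-\tr G^{(T)}|\le C/\eta$.

In particular $1+(z+m_N)G_{ii}\prec\Psi$ for all but $N^{5\phi}$ indices $i$. Averaging and using \eqref{eq:stab}, we get $m_N-m\prec\Psi^{1/2}$. Hence $G_{ij}-\Pi_{ij}\prec\Psi^{1/2}$ for all $i,j$. Since $\Pi_{iT}=0$ for $i\notin T$, also
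\[
G^{(T)}_{ij}=G_{ij}-G_{iT}(G_{TT})^{-1}G_{Tj}=\Pi_{ij}+O_\prec(\Psi^{1/2}).
\]
Thus, w.o.p., $\Upsilon(z)\le\Lg^6$ implies $\Upsilon(z)\le\Lg^5$. Now $\Upsilon\le1$ at $\eta=1$, and $\Upsilon$ is $N^2$-Lipschitz. Induction along a grid of mesh $N^{-3}$ shows that w.o.p.\ $\Upsilon\le\Lg^6$ on the whole domain.

Finally, Ward's identity gives $|\partial_\eta G_{ij}|\le\eta^{-1}\max_k|G_{kk}|$, so $\eta\max_{i,j}|G_{ij}|$ is nondecreasing in $\eta$. This covers $\eta<N^{-1+\delta}$, as $\delta$ is arbitrary. The case $\eta>1$ is trivial.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:converse}}\label{s:main}

\subsection{Three propositions}
For admissible $W,W'$ let
\[
\Delta(W,W'):=\sum_{i\le j}\Big(\sum_{1\le p+q\le4}\big|\E (W_{ij})^p(W_{ji})^q-\E (W'_{ij})^p(W'_{ji})^q\big|+\E|W_{ij}|^5+\E|W'_{ij}|^5\Big).
\]
Put $\widehat U_{ij}:=U_{ij}\one(|U_{ij}|\le N^{-1/2+\phi})$, so that $\widehat U=U$ w.o.p. The following statements are uniform in the sparse matrix $B$ and in $\omega$.

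\begin{pro}\label{p:comp}
Let $W$ be admissible.
\begin{enumerate}
\item[(i)] W.o.p., $\sup_E|n_{W+B'}(E)|\le L$ for all Hermitian $B'$ of rank at most $N^{5\phi}$.
\item[(ii)] There is an admissible $V$, independent of $U$, such that $\tW:=\sqrt{1-t}\,V+\sqrt t\,\widehat U$ is admissible, has entries bounded by $CN^{-1/2+\phi}$, and satisfies $\Delta(W,\tW)\le N^{-\phi/2}$.
\item[(iii)] For sparse $B$ and $\omega\in[0,1)$, put $Q_\omega:=Q(P_\omega X_{W+B})$ and $\tQ_\omega:=Q(P_\omega X_{\tW+B})$. For fixed $f\in C_c^\infty(\R)$ and $|y|\le\Lg$,
\[
|\E f(Q_\omega-y)-\E f(\tQ_\omega-y)|\le N^{-c},\qquad|\E Q_\omega-\E\tQ_\omega|\le N^{-c}(1+\E\tQ_\omega).
\]
\end{enumerate}
\end{pro}

From now on $\tW$ is the matrix in (ii). The next result says that the high modes contribute a deterministic amount.

\begin{pro}\label{p:high}
For sparse $B$ and $0\le\omega\le\omega_0$ we have $\E|\tQ_0-\tQ_\omega-\cD(N\omega)|\le N^{-c}$.
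\end{pro}

To describe the low modes, set
\[
\kappa_N:=\sum_{i\ne j}\E|\tW_{ij}|^4+\beta-4,\quad d_N:=\sum_i\E\tW_{ii}^2+\beta-3,\quad \mathfrak m_1:=\E\tr\tW,\quad\mathfrak m_2:=\sum_{i\ne j}\Big(\E|\tW_{ij}|^2-\frac1N\Big),
\]
and $\mathfrak m_k:=0$ for $k\ge3$. Define $e_k^N,v_k^N$ by \eqref{eq:ev} with $\kappa_N,d_N$ in place of $\kappa,d$. Let
\[
h_k(B):=\frac{\mathfrak m_k}2+\sum_{i=1}^N\chi_k(\lambda_i(B)).
\]

\begin{pro}\label{p:low}
There are real random variables $u=(u_1,\dots,u_M)$, depending only on $\tW$ and bounded by $N^C$, such that for $k\le M$ and sparse $B$,
\begin{align}
\tau_k(\tW+B)&=u_k+e_k^N+h_k(B)+O_\prec(M^{-10}),\label{eq:low1}\\
\E u_kf(u)&=v_k^N\,\E\partial_kf(u)+O(M^{-10}).\label{eq:low2}
\end{align}
Here $f$ is any monomial of degree at most $3$, or $f(u)=\exp(\ii\sum_l\alpha_lu_l)$ with $\alpha_l\in[-L,L]$.
\end{pro}

By \eqref{eq:low2}, the moments of $u$ of order at most $4$ are given by Wick's formula with covariance $v_k^N\delta_{kl}$, up to an error $O(M^{-9})$.

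\subsection{Separating the large entries}\label{s:sep}
In this subsection we assume (W1) and the tail bound
\begin{equation}\label{eq:tail}
\P(|x_{ij}|>y)\le Cy^{-4}(\log y)^3,\qquad y\ge2,\quad i<j,
\end{equation}
which is weaker than (W2). Let $\iota_{ij}:=\one(|H_{ij}|>N^{-\phi})$ and $B^0_{ij}:=\iota_{ij}H_{ij}$. We may write
\[
H_{ij}=(1-\iota_{ij})W_{ij}+B^0_{ij},
\]
where $W$ is independent of $B^0$ and has independent entries, with $W_{ij}$ distributed as $H_{ij}$ given $\iota_{ij}=0$. Integrating \eqref{eq:tail} shows that $W$ is admissible. Moreover $\E\iota_{ij}\le C\Lg N^{-2+4\phi}$ for $i\ne j$, and $\E\iota_{ii}\le CN^{-1+2\phi}$. Hence $\sum_{i,j}\iota_{ij}\le N^{5\phi}$ w.o.p. Let $\mathcal B$ be the event that this bound fails or that some row of $B^0$ has two nonzero entries. Then $\P(\mathcal B)\le N^{-1/2}$.

On $\mathcal B$ put $B:=0$. Otherwise obtain $B$ from $B^0$ by deleting the entries of modulus above $\Lg$, and by rescaling each entry $b$ with $||b|-1|<\Lg^{-4}$ to have modulus $1-\Lg^{-4}$. Every realization of $B$ is sparse. We take $V$ and $U$ independent of $B^0$, so that the three propositions apply conditionally on $B$.

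Let $R$ and $R'$ count the entries of $B^0$ of modulus above $\Lg$ and above $1/2$. By (W1) and \eqref{eq:tail}, $\E R^2\le C\Lg^{-2}$ and $\E R'^2\le C(\log N)^6$. Changing one entry at a time, Lemma \ref{l:pert} gives
\[
\|X_H-X_{W+B}\|_2\le C\Big(R+\frac{R'}{\Lg}+\sum_{i,j}\iota_{ij}\big(\one_{\mathcal B}+|W_{ij}|^{1/4}\big)\Big).
\]
Therefore
\begin{equation}\label{eq:trunc}
\E\big|N\cA_{N,\omega}^{1/2}-Q_\omega^{1/2}\big|^2\le C(\log N)^{-2}.
\end{equation}
For $f\in C_c^\infty(\R)$ and $y=O(\log N)$, the map $x\mapsto f(x^2-y)$ has Lipschitz constant $O(\sqrt{\log N})$. So \eqref{eq:trunc} and Proposition \ref{p:comp}(iii) imply
\begin{equation}\label{eq:transfer}
\E f(N^2\cA_{N,\omega}-y)-\E f(\tQ_\omega-y)\to0 .
\end{equation}

Now let $\omega_1:=\max(\omega,\omega_0)$ and $r:=1-\omega_1$. Define $\mathbf u,\mathbf e,\mathbf h\in\ell^2$ to have coordinates $r^ku_k/k$, $r^ke_k^N/k$ and $r^kh_k(B)/k$ for $k\le M$, and zero for $k>M$. If $\omega<\omega_0$, we apply Proposition \ref{p:high} to both $\omega$ and $\omega_0$. We then expand $\tQ_{\omega_1}$ by \eqref{eq:q} and \eqref{eq:low1}. The modes $k>M$ are negligible because $r^M\le\ee^{-L}$. This gives
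\begin{equation}\label{eq:red}
\E\big|\tQ_\omega-\qf(\mathbf u+\mathbf e+\mathbf h)-\cD(N\omega_1)+\cD(N\omega)\big|\to0 .
\end{equation}
The vectors $\mathbf u$ and $\mathbf h$ are independent, and $\E\mathbf u\mathbf u^\top$ has norm at most $C(1+|\kappa_N|)$. Since $\qf$ is nonnegative and bounded, every deterministic $\mathbf w\in\ell^2$ satisfies
\begin{equation}\label{eq:cross}
\E\,\qf(\mathbf u,\mathbf w)^2\le C(1+|\kappa_N|)\,\qf(\mathbf w).
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
By (W2) and $\Delta(W,\tW)\to0$, we have $\kappa_N\to\kappa$, $d_N\to d$, and
\[
\varrho_N:=\sum_i\E|B^0_{ii}|^2+\sum_{i\ne j}\E|B^0_{ij}|^4\to0 .
\]

We first remove $\mathbf h$. Let $\zeta_1:=\tr B^0$ and $\zeta_2:=\sum_{i\ne j}|B^0_{ij}|^2$. From (W1) and the decomposition of $H$ we get $\mathfrak m_k=-\E\zeta_k+o(1)$ for $k=1,2$. Also $\var\zeta_k\le2\varrho_N$. We use $\chi_k(b)=b^k/2$ for entries of modulus at most $1/2$, and $|\chi_k|\le1$ for the others. Outside $\mathcal B$ this gives
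\[
\|\mathbf h\|\le|\mathfrak m_1+\zeta_1|+|\mathfrak m_2+\zeta_2|+C\sum_i\min\big(|B^0_{ii}|,|B^0_{ii}|^2\big)+C\sum_{i<j}\min\big(|B^0_{ij}|^2,|B^0_{ij}|^4\big).
\]
The two sums have independent terms, so their second moments are $O(\varrho_N+\varrho_N^2)$. On $\mathcal B$ we have $\|\mathbf h\|\le CN^{4\phi}$. Thus $\E\|\mathbf h\|^2\to0$. By \eqref{eq:cross} and $\|\mathbf e\|\le C$, we may drop $\mathbf h$ from \eqref{eq:red}.

Next we compute the mean. By Wick's formula, $\E\qf(\mathbf u+\mathbf e)=\E\qf(\mathbf u)+\qf(\mathbf e)+o(1)$ and
\begin{equation}\label{eq:meanu}
\pi^2\,\E\qf(\mathbf u)=r^2v_1^N+2\sum_{k\le M}\frac{r^{2k}v_k^N}{k^2}+o(1)=\frac{1/2-\log2\omega_1}\beta+\frac{3d+\kappa}4+o(1).
\end{equation}
The vector $\mathbf e$ converges in $\ell^2$ to $(e_k/k)_{k\ge1}$. Using $\sum n^{-2}=\pi^2/6$ and $\sum\frac1{n(n+1)}=1$, we find
\[
\pi^2\qf(\mathbf e)\to(2-\beta)\Big(\frac{\pi^2}{48}-\frac18+\frac{3d}{16}-\frac\kappa{48}\Big)+\frac{d^2}8-\frac{d\kappa}{16}+\frac{\kappa^2}{32}.
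\]
Since $N\omega_1\to\infty$, we can insert \eqref{eq:Dasym} in \eqref{eq:red}. The terms $\log2\omega_1$ cancel, and
\[
\E\tQ_\omega=\frac{\log N}{\beta\pi^2}+\mathfrak b-\cD(N\omega)+o(1)=O(\log N).
\]
By Proposition \ref{p:comp}(iii), $\E Q_\omega$ has the same expansion. So does $N^2\E\cA_{N,\omega}$, by \eqref{eq:trunc} and the Cauchy--Schwarz inequality.

It remains to find the limit law. Fix $K$ and $\alpha\in\R^K$, and let $\psi(x):=\E\exp(\ii x\sum_{l\le K}\alpha_lu_l)$. By \eqref{eq:low2}, $\psi'(x)=-x\psi(x)\sum_l\alpha_l^2v_l+o(1)$ locally uniformly. Hence $(u_k+e_k^N)_{k\le K}$ converges in law to $(g_k)_{k\le K}$, and the second moments converge as well. In the last expression of \eqref{eq:q} for $\qf(\mathbf u+\mathbf e)$, the sum of the terms with $k>K$ has variance at most $C/K+o(1)$, by Wick's formula. The same bound holds for $\mathcal Y$. Letting $N\to\infty$ and then $K\to\infty$, we obtain $\langle\qf(\mathbf u+\mathbf e)\rangle\to\mathcal Y$ in law. Now \eqref{eq:red} and \eqref{eq:transfer} finish the proof.\qed

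\subsection{Proof of Theorem \ref{thm:converse}}
Sufficiency is contained in Theorem \ref{thm:main}. Assume from now on that the sequence is tight.

\emph{Step 1: \eqref{eq:tail} holds.} By \eqref{eq:q}, $\tau_2(H)^2\le4\pi^2N^2\cA_N$. Hence
\begin{equation}\label{eq:tau2}
\P\big(|\tau_2(H)|>C\sqrt{\log N}\big)\to0 .
\end{equation}
Let $\mathcal N$ be the number of pairs $i<j$ with $|H_{ij}|>1$. It suffices to show that $\E\mathcal N\le(\log N)^3$ for large $N$. Suppose that this fails along a subsequence.

Put $H^{(0)}:=H$. Obtain $H^{(j+1)}$ from $H^{(j)}$ by choosing a uniformly random off-diagonal pair and replacing its entry by an independent sample of $H_{12}$ conditioned on $|H_{12}|>1$. The law of $H^{(1)}$ has density $\mathcal N/\E\mathcal N$ with respect to that of $H$, so their total variation distance is at most $(\E\mathcal N)^{-1/2}$. Every step uses the same Markov kernel. The distance between the laws of $H^{(j)}$ and $H$ is therefore $o(1)$, uniformly in $j\le k:=\lceil\log N\rceil$.

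The increments $D_j:=\tau_2(H^{(j+1)})-\tau_2(H^{(j)})$ are bounded, by interlacing. We claim that $(1-D_0)_+\to0$ in probability. By symmetry, we may assume that the chosen pair is $S=\{1,2\}$. For fixed nonreal $z$,
\[
(G_H)_{SS}=\big(H_{SS}-z-H_{SS^c}G^{(S)}H_{S^cS}\big)^{-1}\to m(z)I
\]
in probability. Indeed, the off-diagonal entries of $G^{(S)}$ contribute a term with second moment $O(1/N)$, and the diagonal ones are handled by the weak law of large numbers and Wigner's theorem. By Cauchy's formula the derivative in $z$ converges too.

Apply \eqref{eq:xi}--\eqref{eq:chi} to the perturbation $H^{(1)}-H$ and to $\varphi(x)=(x^2/2-2)\one(|x|\le2)$, for which $\tau_2(A)=\int n_A\varphi'$. Replacing $\varphi$ by $\varphi^\eta$ changes $D_0$ by $O(\|(\varphi^\eta-\varphi)'\|_{L^1})$. Letting $N\to\infty$ and then $\eta\to0$, we see that $D_0-2\chi_2(b)\to0$ in probability, where $b=|H^{(1)}_{12}-H_{12}|\ge1-|H_{12}|$. The claim follows, since $\chi_2$ is continuous and $\chi_2\ge1/2$ on $[1,\infty)$.

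Thus $\E(1-D_j)_+\to0$ uniformly in $j<k$. So $\tau_2(H^{(k)})-\tau_2(H)\ge k/2$ with probability tending to $1$. This contradicts \eqref{eq:tau2}, which holds for $H^{(k)}$ as well as for $H$.

\emph{Step 2: the fourth moment is finite.} Suppose not. By Step 1 we may use Section \ref{s:sep} with $\omega=0$, and now $\kappa_N\to\infty$. Let $\mathbf w:=\mathbf e+\mathbf h$. Since $\chi_4\ge0$, we have $w_4\ge\kappa_N/10$. By \eqref{eq:q},
\[
\pi^2\qf(\mathbf w)\ge w_2^2+(w_4-w_2)^2\ge c\kappa_N^2 .
\]
Hence \eqref{eq:cross} shows that $\qf(\mathbf u,\mathbf w)/\qf(\mathbf w)\to0$ in probability. By Wick's formula and the first equality in \eqref{eq:meanu}, $\qf(\mathbf u)+\frac{\log\omega_0}{\beta\pi^2}$ has $L^2$ norm $O(\kappa_N)$. With \eqref{eq:red} and \eqref{eq:Dasym} we conclude that $\tQ_0-\frac{\log N}{\beta\pi^2}\to\infty$ in probability. By \eqref{eq:transfer}, this contradicts tightness.\qed

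\section{Proof of Proposition \ref{p:comp}}\label{s:comp}

In this section $\eps:=\phi/100$ and $\eta:=N^{-1-\eps}$.

\subsection{Smoothing and swapping}

\begin{lem}\label{l:smooth}
Let $A=W+B$ with $W$ admissible and $B$ sparse, and put $y:=n_A-n_A^\eta$. Then $\sup_{|E|\le2}|y(E)|\prec1$ and $\|y(2\cos\cdot)\|_2\prec N^{-\eps/4}$.
\end{lem}

\begin{proof}
We have
\[
|y(E)|\le\sum_i\min\Big(1,\frac\eta{|\lambda_i(A)-E|}\Big)+CN\eta\log N .
\]
So $\int_{-2}^2|y|\le CN\eta\log N$. By Lemma \ref{l:green}, the number of eigenvalues within distance $\ell$ of any $E\in[-2,2]$ is at most $2\ell\im\tr G_A(E+\ii\ell)\prec1+N\ell$. Summing over dyadic $\ell\in[\eta,1]$ proves the first claim. Lemma \ref{l:pert} then gives the second.
\end{proof}

Let $|\cdot|_*$ be a seminorm on bounded functions on $[-2,2]$ that comes from a nonnegative quadratic form and is at most the supremum norm. Put $Z(A):=(1+|n_A^\eta|_*^2)^{1/2}$.

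\begin{lem}\label{l:swap}
Let $W,W'$ be admissible and let $B$ be sparse. Put $Z:=Z(W+B)$, $Z':=Z(W'+B)$ and $\delta:=N^{10\eps}\Delta(W,W')+N^{-1}$. If the first five derivatives of $h$ are bounded by $1$, and $p\ge1$ is a fixed integer, then
\[
|\E h(Z)-\E h(Z')|\le C\delta,\qquad|\E Z^p-\E Z'^p|\le C_p\delta\,(\E Z'^p+\delta^p)^{1-1/p}.
\]
\end{lem}

\begin{proof}
Replace the entries of $W'$ by those of an independent copy of $W$, one pair at a time. All intermediate matrices are admissible. Consider the step at position $(a,b)$. Let $A(w)$ be $B$ plus the current matrix, with the $(a,b)$ entry of the latter set to $w$. Let $\mathcal G$ be the event that all entries of $G_{A(0)}(E+\ii\eta)$, $|E|\le2$, are bounded by $N^{2\eps}$. It is independent of the entry being replaced.

Since $N^{2\eps-\phi}\to0$, Lemma \ref{l:green} and the resolvent identity show that $\mathcal G$ holds w.o.p. They also show that on $\mathcal G$ the entries of $G_{A(w)}$ are bounded by $2N^{2\eps}$ for all $|w|\le N^{-\phi}$. For a derivative $\partial$ in $\re w$ or $\im w$,
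\[
\partial n^\eta_{A(w)}(E)=\frac1\pi\im\tr\big(G_{A(w)}(E+\ii\eta)\,\partial A(w)\big).
\]
On a Hilbert space, the function $(1+\|x\|^2)^{1/2}$ has bounded derivatives of each positive order. Hence on $\mathcal G$ the derivatives of $Z(A(w))$ of order $k\le5$ are $O(N^{2k\eps})$. In particular $Z(A(w))$ varies by at most $1$.

Expand $h(Z(A(w)))$ at $w=0$ to fourth order in $w,\bar w$. The coefficients are independent of the entry being replaced. Taking expectations and summing over the steps gives the first bound.

For $h(x)=x^p$, the coefficients and the remainder carry an extra factor $C_pZ(A(w))^{p-1}$. Let $\mathcal M$ be the maximum of $\E Z^p$ over all the matrices in the chain. Any two of these expectations differ by at most $C_p\delta\mathcal M^{1-1/p}$. This yields $\mathcal M\le C_p(\E Z'^p+\delta^p)$, and then the second bound.
\end{proof}

\subsection{Moment matching}
We view an off-diagonal entry as a vector in $\R^\beta$, and we use the following fact.
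\begin{enumerate}
\item[$(*)$] Any bounded family of moments of orders $1,2,3$ whose covariance matrix is $\beta^{-1}I+o(1)$ is realized by a random vector in $\R^\beta$ bounded by a constant.
\end{enumerate}
By an affine map it suffices to treat mean $0$ and covariance $I$. For $\beta=1$, the centered law on $\{a,-1/a\}$ has variance $1$ and third moment $a-1/a$. For $\beta=2$, let $f_j$ be the unit vectors at angles $j\pi/4$, $0\le j\le3$. Then $\sum_jf_j^{\otimes2}=2I$, and the $f_j^{\otimes3}$ form a basis of the symmetric $3$-tensors. So we can take $\sum_j\zeta_jf_j$, where the $\zeta_j$ are independent centered two-point variables with variance $1/2$ and suitable third moments.

\begin{proof}[Proof of Proposition \ref{p:comp}]
(i) By $(*)$, there is a matrix $W'$ satisfying (W1) with $\sigma=1$ and with entries $O(N^{-1/2})$, whose off-diagonal third moments are those of $W$. Then $\Delta(W,W')\le CN^{4\phi}$. Apply Lemma \ref{l:swap} with $B=0$ and $|y|_*=|y(E)|$, where $|E|\le2$. Since $Z'\prec1$ by Theorem \ref{thm:rig}, we get $\E Z^p\le C_pN^{p(4\phi+10\eps)}$ for every $p$. By Markov's inequality and Lemma \ref{l:smooth}, $|n_W(E)|\le N^{5\phi}$ w.o.p. We use this on a grid in $[-2,2]$ of mesh $1/N$ containing $\pm2$. Monotonicity of $F_W$ then gives $\sup_{E\in\R}|n_W(E)|\le N^{5\phi}+1$ w.o.p., and interlacing gives (i).

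(ii) Fix $i<j$, and put $w:=\sqrt NW_{ij}$ and $K:=N^\phi$. Define a measure $\nu_0$ on the ball of radius $K$ by
\[
\int f\dd\nu_0:=\E f(w)\one(|w|\le K)+\E\frac{|w|^4}{K^4}f\Big(\frac{Kw}{|w|}\Big)\one(|w|>K).
\]
Its fourth moments equal those of $w$. Its moments of order $0$ to $3$, and its absolute third moment, differ from those of $w$ by $O(\Lg/K)$. Let $\nu_1$ be $\nu_0$ divided by its mass, which is $1+O(\Lg K^{-4})$. Let $\mathbf m_1$ be the vector of moments of $\nu_1$ of orders $1,2,3$.

Let $\mathbf m_*$ be the moments of orders $1,2,3$ that a variable $v$ must have for $\sqrt{1-t}\,v+\sqrt{tN}\,U_{ij}$ to match $w$ up to order $3$. They differ from those of $w$ by $O(t)$. With $p:=K^{-2/3}$, the vector $\mathbf m_1+(\mathbf m_*-\mathbf m_1)/p$ is within $o(1)$ of the moments of $w$. By $(*)$ it is the moment vector of a law $\nu_2$ with bounded support. Let $\sqrt NV_{ij}$ have law $(1-p)\nu_1+p\nu_2$. Its first three moments are $\mathbf m_*$, and its fourth moments are within $O(\Lg p)$ of those of $w$.

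On the diagonal take $V_{ii}:=\E W_{ii}/\sqrt{1-t}\pm\sqrt{\var W_{ii}}$, with a fair random sign. Then $\tW_{ii}$ and $W_{ii}$ have equal means, their second moments differ by $O(t/N)$, and their higher absolute moments are $O(N^{-1-\phi})$. Replacing $U$ by $\widehat U$ changes moments by less than any power of $N$. So $V$ and $\tW$ are admissible, with a larger constant $C$, and $\Delta(W,\tW)\le C\Lg p\le N^{-\phi/2}$.

(iii) Take $|y|_*^2=Q(P_\omega\,y(2\cos\cdot))$ and $W'=\tW$. By Lemma \ref{l:smooth}, $Z=(1+Q_\omega)^{1/2}+O_\prec(N^{-\eps/4})$, and likewise for $Z'$ and $\tQ_\omega$. Now apply Lemma \ref{l:swap} with $p=2$, and with $h(x)=f(x^2-1-y)$, whose first five derivatives are $O(\Lg^3)$.
\end{proof}

\section{Proof of Proposition \ref{p:high}}\label{s:high}

For $0\le s\le\pi$, put
\[
\nabla_sX(\theta):=X(\theta+s)-X(\theta),\qquad\Gamma_s(X):=\int_0^\pi(\nabla_sX)^2\dd\Phi .
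\]
For $\lambda\in\R^N$ we write $n_\lambda$ and $X_\lambda$ for the functions associated with $\diag(\lambda)$.

\subsection{Concentration for the Gaussian ensembles}
Let
\[
\Omega:=\{\lambda_1>\dots>\lambda_N:\ \sup_E|n_\lambda(E)|\le3L\}.
\]
For ordered $\lambda$, the last condition confines each $\lambda_i$ to an interval, so $\Omega$ is convex.

Let $\ell:=L^{-50}$, and partition $[L^{-3},\pi-L^{-3}]$ into intervals $I$ of length between $\ell$ and $2\ell$. Put $J_I:=\{i:\vartheta_i\in I\}$. Since $\Phi'\ge cL^{-6}$ on $I$, we have $|J_I|\ge cN\ell L^{-6}$. For $v\in\R^N$, let $\bar v_I$ be the average of $v_i$ over $J_I$, and set
\[
[v]^2:=N\sum_I\sum_{i\in J_I}(v_i-\bar v_I)^2 .
\]
The next lemma says that $\Gamma_s$ hardly changes when each block of eigenvalues is translated.

\begin{lem}\label{l:cont}
If $s\le s_0$, $\lambda,\lambda'\in\Omega$ and $[\lambda'-\lambda]\le L^{-5}$, then $|\Gamma_s(X_\lambda)-\Gamma_s(X_{\lambda'})|\le CL^{-1}$.
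\end{lem}

\begin{proof}
Let $\theta_i\in[0,\pi]$ be such that $2\cos\theta_i$ is the point of $[-2,2]$ nearest to $\lambda_i$. Define $\theta_i'$ from $\lambda'$ in the same way. Then $X_\lambda(\theta)=\#\{i:\theta_i<\theta\}-N\Phi(\theta)$ on $(0,\pi)$. On $\Omega$ we have $|\Phi(\theta_i)-\Phi(\vartheta_i)|\le4L/N$ for all $i$. In particular,
\begin{equation}\label{eq:angles}
|\theta_i-\vartheta_i|+|\theta_i'-\vartheta_i|\le CL^7/N,\qquad i\in J_I .
\end{equation}
Put $v:=\lambda'-\lambda$ and $c_I:=-\bar v_I/(2\sin\theta_I)$, where $\theta_I$ is the midpoint of $I$. Then $|c_I|\le CL^{10}/N$. For $i\in J_I$, the mean value theorem gives $\theta_i'-\theta_i=-v_i/(2\sin\tilde\theta_i)$ with $|\tilde\theta_i-\theta_I|\le2\ell$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:l1}
\sum_I\sum_{i\in J_I}|\theta_i'-\theta_i-c_I|\le CL^3[v]+CL^{13}\ell\le CL^{-2}.
\end{equation}

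Let $I^\circ$ consist of the points of $I$ at distance at least $2s_0$ from its endpoints. For $\theta\in I^\circ\cup(I^\circ+s)$, only indices $i\in J_I$ contribute to
\[
\sum_i\big(\one(\theta_i'<\theta+c_I)-\one(\theta_i<\theta)\big),
\]
and the $i$-th term has $L^1$ norm at most $|\theta_i'-\theta_i-c_I|$. Also $N|\nabla_s\Phi(\theta+c_I)-\nabla_s\Phi(\theta)|\le CL^{10}s_0$. Thus \eqref{eq:l1} gives
\[
\sum_I\int_{I^\circ}\big|\nabla_sX_{\lambda'}(\theta+c_I)-\nabla_sX_\lambda(\theta)\big|\dd\theta\le CL^{-2}.
\]
Each of the disjoint unions $\bigcup_II^\circ$ and $\bigcup_I(I^\circ+c_I)$ covers $(0,\pi)$ up to measure $O(L^{-3})$. Moreover $|\nabla_sX_\lambda|,|\nabla_sX_{\lambda'}|\le6L$ and $|\Phi'(\theta+c_I)-\Phi'(\theta)|\le|c_I|$. The lemma follows.
\end{proof}

\begin{lem}\label{l:conc}
There is a constant $C_1$ such that for $s\le s_0$ the set
\[
\cS:=\{\lambda\in\Omega:|\Gamma_s(X_\lambda)-\E\Gamma_s(X_U)|>C_1L^{-1}\}
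\]
satisfies $\P(\lambda(U)\in\cS)\le\exp(-cL^{34})$.
\end{lem}

\begin{proof}
Let $\nu$ be the law of $\lambda(U)$ conditioned on $\Omega$. Its density is proportional to $\ee^{-\mathcal H}$, where $\mathcal H=\frac{\beta N}4\sum_i\lambda_i^2-\beta\sum_{i<j}\log(\lambda_i-\lambda_j)$. By \eqref{eq:angles}, $|\lambda_i-\lambda_j|\le C\ell$ for $i,j\in J_I$. Hence on $\Omega$,
\[
v^\top(\mathrm{Hess}\,\mathcal H)v\ge\sum_I\sum_{\substack{i,j\in J_I\\ i<j}}\frac{(v_i-v_j)^2}{(\lambda_i-\lambda_j)^2}\ge\frac c{\ell^2}\sum_I|J_I|\sum_{i\in J_I}(v_i-\bar v_I)^2\ge cL^{44}[v]^2 .
\]
It follows that $\mathcal H(\frac{\lambda+\lambda'}2)\le\frac12\mathcal H(\lambda)+\frac12\mathcal H(\lambda')-cL^{44}[\lambda'-\lambda]^2$. Suppose that $\cS_1,\cS_2\subset\Omega$ are at $[\,\cdot\,]$-distance at least $L^{-5}$. The Pr\'ekopa--Leindler inequality then gives $\nu(\cS_1)\nu(\cS_2)\le\exp(-cL^{34})$.

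By Lemma \ref{l:cont}, $\Gamma_s$ is therefore within $CL^{-1}$ of its $\nu$-median, outside a set of $\nu$-measure $4\exp(-cL^{34})$. We have $\Gamma_s\le4N^2$, and $\lambda(U)\in\Omega$ w.o.p.\ by Theorem \ref{thm:rig}. So the median is $\E\Gamma_s(X_U)+O(L^{-1})$.
\end{proof}

\subsection{Shifting the Gaussian measure}

\begin{lem}\label{l:shift}
For $s\le s_0$ and sparse $B$, we have $|\Gamma_s(X_{\tW+B})-\E\Gamma_s(X_U)|\le CL^{-1}$ w.o.p.
\end{lem}

\begin{proof}
For $a\in\R^N$ let $Y_a:=\sqrt{1-t}\diag(a)+\sqrt t\,U$, and let $\P_a$ be the law of its spectrum. The matrices $Y_a$ and $Y_{a'}$ differ by a shift of $N$ independent Gaussian variables of variance $2t/(\beta N)$. Their likelihood ratio has second moment at most $\exp(N\|a-a'\|^2/t)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:shift}
\P_a(\cS)^2\le\P_{a'}(\cS)\exp\big(N\|a-a'\|^2/t\big).
\end{equation}
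Take $a'$ to be the spectrum of an independent copy of $U$. By invariance, $\E\P_{a'}(\cS)=\P(\lambda(U)\in\cS)$. By Theorem \ref{thm:rig}, $\|a'-\mu\|^2\le L^2/N$ with probability at least $1/2$. Averaging \eqref{eq:shift} over this event and using Lemma \ref{l:conc}, we get
\begin{equation}\label{eq:Pa}
\P_a(\cS)^2\le2\exp(CL^{26}-cL^{34})\qquad\text{whenever }\|a-\mu\|^2\le CL^2/N .
\end{equation}

Now let $a$ be the spectrum of $V+B/\sqrt{1-t}$, which is independent of $U$. We may replace $\widehat U$ by $U$, and then by invariance replace $\tW+B$ by $Y_a$. By Proposition \ref{p:comp}(i), applied to $V$ and to $\tW$, w.o.p.\ both $|n_a|$ and $|n_{Y_a}|$ are bounded by $L$. Then the set $T:=\{i:|a_i|>2\}$ has at most $2L$ elements.

Let $\bar a_i$ be the point of $[-2,2]$ nearest to $a_i$, and let $L':=\lceil L\rceil+1$. Setting $\mu_i=2$ for $i\le0$ and $\mu_i=-2$ for $i\ge N$, we have $\mu_{i+L'}\le\bar a_i\le\mu_{i-L'}$. Hence
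\[
\|\bar a-\mu\|^2\le(2L')^2\sum_i(\mu_i-\mu_{i+1})^2\le CL^2/N .
\]
By interlacing, $\lambda(Y_{\bar a})\in\Omega$ w.o.p. So \eqref{eq:Pa} shows that $|\Gamma_s(X_{Y_{\bar a}})-\E\Gamma_s(X_U)|\le C_1L^{-1}$ w.o.p.

It remains to compare $Y_a$ with $Y_{\bar a}$. In both matrices, set the rows and columns of $U$ indexed by $T$ to zero. This is a perturbation of rank at most $4L$ and, w.o.p., of norm at most $6\sqrt t$. The two resulting matrices have the same eigenvalues, except for $\sqrt{1-t}\,a_i$ and $\sqrt{1-t}\,\bar a_i$ with $i\in T$. On $[-2,2]$ their counting functions therefore differ by at most $2L$, and only where $|E|\ge2\sqrt{1-t}$. By Lemma \ref{l:pert},
\[
\|X_{Y_a}-X_{Y_{\bar a}}\|_2\le CLt^{1/8}=CL^{-2}.
\]
Both functions are bounded by $3L$, so their values of $\Gamma_s$ differ by $O(L^{-1})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:high}]
We may assume $\omega>0$. Let $r=1-\omega$, $X=X_{\tW+B}$ and $w(\theta)=\pi^{-1}\sin^2\theta$. The operator $P_\omega$ is convolution on the circle with $\mathsf p_r(s)=\frac1{2\pi}\frac{1-r^2}{1-2r\cos s+r^2}$. This kernel satisfies $\mathsf p_r*\mathsf p_r=\mathsf p_{r^2}$ and $\int|s|\mathsf p_r\le C\sqrt\omega$. With all integrals over $(-\pi,\pi)$,
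\begin{align*}
Q(P_\omega X)&=\iiint\mathsf p_r(a)\mathsf p_r(b)X(\theta)X(\theta+b-a)w(\theta-a)\dd\theta\dd a\dd b\\
&=\iint\mathsf p_{r^2}(s)X(\theta)X(\theta+s)w(\theta)\dd\theta\dd s+O(\|X\|_\infty^2\sqrt\omega).
\end{align*}
Since $X$ is odd and $w$ is even and Lipschitz,
\[
\int X(\theta)X(\theta+s)w(\theta)\dd\theta=Q(X)-\tfrac12\Gamma_{|s|}(X)+O(\|X\|_\infty^2|s|).
\]
The region $|s|>s_0$ has $\mathsf p_{r^2}$-mass $O(\omega/s_0)=O(L^{-4})$, and $\|X\|_\infty\le L$ w.o.p. Hence w.o.p.
\[
\tQ_0-\tQ_\omega=\int_0^{s_0}\mathsf p_{r^2}(s)\Gamma_s(X)\dd s+O(L^{-2}).
\]
By Lemma \ref{l:shift} and Proposition \ref{p:gauss}, we can replace $\Gamma_s(X)$ by $\int\Sigma_\beta(Ns\Phi')\dd\Phi$, with an error $O(N^{-c})$ in $L^1(\P)$. On $[0,s_0]$ we have $\mathsf p_{r^2}(s)=\frac{2\omega}{\pi(s^2+4\omega^2)}(1+O(s_0))$. Since $|\Sigma_\beta(y)|\le C\log(2+y)$, we may pass to this Cauchy kernel and extend the integral to $(0,\infty)$, at a cost $O(L^{-4}\log N)$. The substitution $s=2\omega u$ gives $\cD(N\omega)$.
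\end{proof}

\section{Proof of Proposition \ref{p:low}}\label{s:low}

In this section we write $W$ for $\tW$, $G$ for $G_{\tW}$ and $\xi$ for $\xi_{\tW}$. Let $\eta:=N^{-c_1}$, and let $\cE$ denote $\eta^{-C}N^{-1/2}$, where the absolute constant $C$ may increase from line to line. We choose the absolute constant $c_1$ so small that $\cE\le\eta$ throughout. We then take $\phi$ so small that $M\le\eta^{-1/100}$.

\subsection{Test functions and resolvent bounds}
Let $\varphi_k$ be the continuous function that equals $T_k(x/2)$ on $[-2,2]$, is constant on $[-L,-2]$ and on $[2,L]$, vanishes for $|x|\ge L+1$, and is linear on the two remaining intervals. Then $\varphi_k'$ has supremum $O(k^2)$, $L^1$ norm $O(k)$ and total variation $O(k^3)$. Hence
\begin{equation}\label{eq:phi}
\|(\varphi_k^\eta-\varphi_k)'\|_{L^1}\le Ck^3\sqrt\eta,\qquad\sum_{j\ge1}j^2\big|c_j[\varphi_k^\eta]-\delta_{jk}\big|^2\le C\|(\varphi_k^\eta-\varphi_k)'\|_{L^2}^2\le Ck^5\sqrt\eta ,
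\end{equation}
where $c_j[\varphi]$ is the coefficient of $\cos j\theta$ in $\varphi(2\cos\theta)$. We can write $\varphi_k^\eta(x)=\int(x-z)^{-1}\dd\nu_k(z)$. Here $\nu_k$ is a complex measure of total variation $O(L)$ on $\mathcal Z:=\{|\im z|=\eta,\ |\re z|\le L+1\}$. We define
\[
u_k:=\int n_W(\varphi_k^\eta)'-\bar e_k=\int\xi\dd\nu_k-\bar e_k,\qquad\bar e_k:=e_k^N+\mathfrak m_k/2 .
\]
By Proposition \ref{p:comp}(i), $u_k\prec LM$ and $\xi(z)\prec L/|\im z|$.

Let $z$ be within distance $\eta/2$ of $\mathcal Z$. We apply Lemma \ref{l:lde}, with $q=N^{1/2-\phi}$, to the identities
\[
\frac1{G_{aa}}=W_{aa}-z-\sum_{k,l\ne a}W_{ak}G^{(a)}_{kl}W_{la},\qquad G_{ab}=-G_{aa}\sum_{k\ne a}W_{ak}G^{(a)}_{kb}\quad(b\ne a).
\]
All Green functions here have norm at most $2/\eta$, and the means of the entries are negligible as in Lemma \ref{l:green}. For any deterministic vector $y$ we obtain
\begin{equation}\label{eq:iso}
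G_{aa}-m\prec\cE,\qquad\sum_{b\ne a}G_{ab}y_b\prec\cE\|y\| .
\end{equation}
By Cauchy's formula, the same bounds hold on $\mathcal Z$ with $G^2$ and $m'$ in place of $G$ and $m$.

\begin{proof}[Proof of \eqref{eq:low1}]
Hoeffding's inequality and a net argument give $\|W\|\le CN^\phi$ w.o.p. Then $\|W+B\|<L$, and therefore $\tau_k(W+B)=\int n_{W+B}\varphi_k'$. By \eqref{eq:phi}, replacing $\varphi_k$ by $\varphi_k^\eta$ costs $O(LM^3\sqrt\eta)$. By \eqref{eq:iso}, replacing $G_{SS}$ by $mI$ in \eqref{eq:rank} costs $O_\prec(\cE)$, because $|S|\le L$ and $|\im m|\ge c\eta L^{-2}$ on $\mathcal Z$. So \eqref{eq:xi} and \eqref{eq:yb} give
\[
\int(n_{W+B}-n_W)(\varphi_k^\eta)'=\sum_b\int y_b\,(\varphi_k^\eta)'+O_\prec(\cE)=\sum_b\chi_k(b)+O_\prec(LM^3\sqrt\eta),
\]
where $b$ runs over the nonzero eigenvalues of $B$.
\end{proof}

\subsection{The cumulant expansion}
For a bounded complex variable $w$, let $\mathcal C^{p,q}(w)$ be the joint cumulant of $p$ copies of $w$ and $q$ copies of $\bar w$. For smooth $g$ and fixed $n$, the cumulant expansion (see \cite[Lemmas 3.1 and 7.1]{HK}) reads
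\[
\E\,wg(w,\bar w)=\sum_{p+q\le n}\frac{\mathcal C^{p+1,q}(w)}{p!\,q!}\,\E\,\partial_1^p\partial_2^qg(w,\bar w)+O\big(\E|w|^{n+2}\sup|\nabla^{n+1}g|\big).
\]
The supremum is over a centered disc containing the range of $w$, or over a centered interval if $w$ is real.

\begin{proof}[Proof of \eqref{eq:low2}]
Let $z\in\mathcal Z$ and $f=f(u)$. We expand each term on the right of
\begin{equation}\label{eq:start}
\E(N+z\tr G)f=\sum_{a,b}\E W_{ab}G_{ba}f
\end{equation}
in the entry $W_{ab}$, with $n=3$ for $a\ne b$ and $n=1$ for $a=b$. For both values of $\beta$, the derivatives treat $W_{ab}$ and $W_{ba}$ as separate variables when $a\ne b$. Writing $\hat G=G(\hat z)$ and $\hat m=m(\hat z)$, we have
\[
\partial_{ab}G_{ij}=-G_{ia}G_{bj},\qquad\partial_{ab}u_l=-\int(\hat G^2)_{ba}\dd\nu_l(\hat z).
\]
Changing one entry changes $u_l$ by $O(\cE)$, and the derivatives of $f$ are $O_\prec(\eta^{-C})$. So the remainders add up to $O(\cE)$. To list the other terms, abbreviate
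\[
\{g\}:=\sum_{l\le M}\E\partial_lf\int g(\hat z)\dd\nu_l(\hat z).
\]
Each of the following four computations uses \eqref{eq:iso} and holds up to $O(\cE)$.

\emph{First cumulants.} The terms $a\ne b$ are negligible, and the diagonal gives $\mathfrak m_1m\,\E f$.

\emph{Second cumulants.} For $a\ne b$, the cumulants $\mathcal C^{1,1}$ and $\mathcal C^{2,0}$ equal $1/N$ and $(2-\beta)/N$ up to $O(N^{-2+4\phi})$. The deviation matters only in the term $\mathcal C^{1,1}G_{aa}G_{bb}f$, where it produces $\mathfrak m_2m^2$. We complete the sums to traces. By Proposition \ref{p:comp}(i), $N^{-1}\tr G\hat G^2=\partial_{\hat z}\frac{m-\hat m}{z-\hat z}+O_\prec(\cE)$. Including the diagonal, we get
\[
-\E\Big(\frac{(\tr G)^2}N+(2-\beta)m'+(d_N+\mathfrak m_2)m^2\Big)f-\Big\{\partial_{\hat z}\Big(\frac2\beta\,\frac{m-\hat m}{z-\hat z}+d_Nm\hat m\Big)\Big\}.
\]

\emph{Third cumulants.} These are $O(N^{-3/2})$. Each term contains a product of entries of Green functions and their squares, in which $a$ and $b$ each occur three times as indices. The number of off-diagonal entries is therefore $1$ or $3$. In the second case the sum over $a,b$ is $O_\prec(N^{1/2}\cE^3)$. In the first case, replacing the diagonal entries by their deterministic values costs $O_\prec(N^{1/2}\cE^2)$. The second bound in \eqref{eq:iso} then shows that the remaining sum is $O_\prec(N^{-3/2}\cdot N\cdot N^{1/2}\cE)$. So all these terms are negligible.

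\emph{Fourth cumulants.} These are $O(\Lg N^{-2})$. We may therefore replace the blocks of $G$ and $G^2$ on $\{a,b\}$ by $mI$ and $m'I$, and likewise at $\hat z$. Let $x,y$ be the increments of $W_{ab},W_{ba}$. After this replacement, the Taylor coefficients of $G_{ba}f$ are those of
\[
\frac{-m^2y}{1-m^2xy}\;f\bigg(\Big(u_l-\int\partial_{\hat z}\log(1-\hat m^2xy)\dd\nu_l(\hat z)\Big)_{l\le M}\bigg).
\]
The only cubic monomial here is $xy^2$, and $\sum_{a\ne b}\mathcal C^{2,2}(W_{ab})=\kappa_N+O(\cE)$. The contribution is
\[
-\kappa_Nm^4\,\E f-\kappa_N\big\{\partial_{\hat z}(m^2\hat m^2)\big\}.
\]

We insert these terms in \eqref{eq:start} and use $N+z\tr G+N^{-1}(\tr G)^2=(z+2m)\xi+N^{-1}\xi^2$. This gives
\begin{multline*}
(z+2m)\,\E\xi(z)f=\big(\mathfrak m_1m-(2-\beta)m'-(d_N+\mathfrak m_2)m^2-\kappa_Nm^4\big)\E f\\
-\Big\{\partial_{\hat z}\Big(\frac2\beta\,\frac{m-\hat m}{z-\hat z}+d_Nm\hat m+\kappa_Nm^2\hat m^2\Big)\Big\}+O(\cE).
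\end{multline*}
The function $x\mapsto(x-z)^{-1}$ has coefficients $c_j(z)=-2(-m)^j/(z+2m)$, and $|z+2m|\ge\eta$. Moreover,
\[
m'=\sum_{j\ge1}m^{2j},\qquad\frac{m-\hat m}{z-\hat z}=\sum_{j\ge1}(m\hat m)^j,\qquad-\frac{\partial_{\hat z}(m\hat m)^j}{z+2m}=\frac j4\,c_j(z)c_j(\hat z).
\]
Hence
\[
\E\xi(z)f=\sum_{j\ge1}\bar e_jc_j(z)\,\E f+\sum_{j\ge1}v_j^Nc_j(z)\{c_j\}+O(\cE).
\]
Integrating against $\nu_k$, we obtain
\[
\E(u_k+\bar e_k)f=\sum_j\bar e_jc_j[\varphi_k^\eta]\,\E f+\sum_{l\le M}\sum_jv_j^Nc_j[\varphi_k^\eta]c_j[\varphi_l^\eta]\,\E\partial_lf+O(\cE).
\]
We have $|\bar e_j|\le L$, $|v_j^N|\le Lj$, and $\E|f|+\E|\partial_lf|\le M^4$. By \eqref{eq:phi} and the Cauchy--Schwarz inequality, replacing $c_j[\varphi_k^\eta]$ and $c_j[\varphi_l^\eta]$ by $\delta_{jk}$ and $\delta_{jl}$ costs $O(M^{12}\eta^{1/4})=O(M^{-10})$. This proves \eqref{eq:low2}.
\end{proof}

\section{Further discussion}\label{s:disc}

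\noindent$\bullet$ \emph{Use as a test.} Theorem \ref{thm:main} gives asymptotic critical values for $\cA_N$ in terms of $\beta$, $\sigma^2$ and $m_4$ alone, with no smoothing parameter to choose. The third moment and the symmetry of the entry laws play no role.

\vspace{1ex}
\noindent$\bullet$ \emph{What is not proved.} We do not obtain a sharp rate of convergence. When the fourth moment is infinite, Theorem \ref{thm:converse} rules out the normalization of Theorem \ref{thm:main}, but it does not identify the correct one. Our argument also relies on the spatial average in $\Gamma_s$. It does not give the limit law of the Kolmogorov--Smirnov statistic, whose leading order in the bulk is found in \cite{BLZ}.

\appendix

\section{The number variance of the Gaussian ensembles}\label{s:app}

The computation below is classical in substance \cite{Me}; see \cite{Ch} for finer GUE asymptotics at fixed points. We include it because we need a polynomial error that is uniform over microscopic and mesoscopic intervals.

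\begin{pro}\label{p:gauss}
Uniformly in $0\le s\le s_0$, we have $\E\Gamma_s(X_U)=\int_0^\pi\Sigma_\beta(Ns\Phi'(\theta))\dd\Phi(\theta)+O(N^{-c})$.
\end{pro}

Let $\psi_n$ be the orthonormal Hermite functions with Gaussian factor $\ee^{-Nx^2/4}$, and let $K(x,y):=\sum_{n<N}\psi_n(x)\psi_n(y)$. Put $S:=K$ for $\beta=2$. For $\beta=1$ put
\[
S(x,y):=K(x,y)+\psi_{N-1}(x)\,b(y),\qquad b(y):=\frac N4\int\sgn(y-u)\psi_N(u)\dd u+\frac{\one(N\text{ odd})}{\int\psi_{N-1}},
\]
where the last term is absent for even $N$. We recall the correlation functions of $U$ from \cite[Chapters 6 and 7]{Me}. We have $\rho_1(x)=S(x,x)$ and
\begin{equation}\label{eq:rho2}
\rho_1(x)\rho_1(y)-\rho_2(x,y)=S(x,y)S(y,x)+(2-\beta)\,\partial_yS(x,y)\Big(\mathsf A(x,y)-\frac12\sgn(x-y)\Big).
\end{equation}
Here $\mathsf A(x,y):=\int_y^xS(u,y)\dd u$, which is antisymmetric for $\beta=1$.

Fix a small $\delta>0$. We write $O_*(\cdot)$ for $O(N^{C\delta}\,\cdot)$, with $C$ absolute.

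\begin{lem}\label{l:kernel}
For $|x|,|y|\le2\cos N^{-\delta}$ we have $S(x,y)=N\sqrt{F'(x)F'(y)}\;\mathsf s\big(NF(x)-NF(y)\big)+O_*(1)$.
\end{lem}

\begin{proof}
The function $\psi:=\psi_N$ solves $\psi''+p^2\psi=0$ with $p^2=N^2(1-x^2/4)+N/2$. Also $\psi_{N-1}=\psi'/N+x\psi/2$. The Christoffel--Darboux formula becomes
\[
K(x,y)=\frac{\psi(x)\psi'(y)-\psi'(x)\psi(y)}{N(x-y)}-\frac12\psi(x)\psi(y).
\]
Write $\psi=Rp^{-1/2}\sin\alpha$ and $\psi'=Rp^{1/2}\cos\alpha$. Then
\[
\alpha'=p+\frac{p'}{2p}\sin2\alpha=\pi NF'+O_*(1),\qquad(\log R)'=-\frac{p'}{2p}\cos2\alpha .
\]
Stirling's formula gives $R(0)^2=N/\pi+O(1)$. Since $\cos2\alpha=(\sin2\alpha)'/(2p)+O_*(1/N)$, an integration by parts gives $R^2=N/\pi+O_*(1)$. In particular $\psi_N$ and $\psi_{N-1}$ are $O_*(1)$. Using $p(x)/p(y)=1+O_*(|x-y|)$, we get
\[
K(x,y)=\frac{\sin\pi N(F(x)-F(y))}{\pi(x-y)}+O_*(1).
\]
This implies the claim for $K$, because $\frac{F(x)-F(y)}{x-y}=\sqrt{F'(x)F'(y)}+O_*(|x-y|)$.

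For $\beta=1$ it remains to show that $b(y)=O_*(1)$. Integrating $\psi=-\psi''/p^2$ by parts gives $b(y)-b(0)=\frac N2\int_0^y\psi=O_*(1)$. For even $N$, $b(0)=0$. For odd $N$, put $J_n:=\int_0^\infty\psi_n$, so that $b(0)=(1-NJ_{N-1}J_N)/(2J_{N-1})$. Integrate the relation $\psi_n'=\frac{\sqrt N}2(\sqrt n\,\psi_{n-1}-\sqrt{n+1}\,\psi_{n+1})$ over $(0,\infty)$, multiply by $J_n$, and sum over $n<N$. With the explicit values of $\psi_{2j}(0)$ and $J_{2j}$, this gives
\[
NJ_{N-1}J_N=2\sum_{n<N}\psi_n(0)J_n=\sqrt2\sum_{2j<N}\binom{2j}j\Big(-\frac14\Big)^j=1+O(N^{-1/2}).
\]
Since $J_{N-1}\asymp N^{-1/2}$, we conclude that $b(0)=O(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:gauss}]
By Theorem \ref{thm:rig}, the angles within $2N^{-\delta}$ of $0$ or $\pi$ contribute $O(N^{-\delta/2})$ to both sides. For any other $\theta$, let $\mathcal N$ be the number of eigenvalues in $I=[x_1,x_2]:=[2\cos(\theta+s),2\cos\theta]$. Put $y:=N\nabla_s\Phi(\theta)$, so that $\nabla_sX_U(\theta)=\mathcal N-y$ almost surely. Note that $y\le Ns_0$. Lemma \ref{l:kernel} and the substitution $u=NF(x)$ give $\E\mathcal N=y+O_*(s_0)$, as well as
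\begin{gather*}
\mathcal V:=\int_IS(x,x)\dd x-\iint_{I^2}S(x,x')S(x',x)\dd x\dd x'=\Sigma_2(y)+O_*(s_0),\\
\mathsf A_0:=\mathsf A(x_2,x_1)=\int_0^y\mathsf s+O_*(s_0).
\end{gather*}
For $\beta=2$ we have $\var\mathcal N=\mathcal V$. For $\beta=1$ we integrate the last term of \eqref{eq:rho2} by parts in the second variable, using $\partial_{x'}\mathsf A(x,x')=-S(x',x)$. Since $S=\partial_x\mathsf A$, the boundary terms can be integrated exactly:
\[
\var\mathcal N=2\mathcal V-\int_I\Big(S(x,x_2)\big(\mathsf A(x,x_2)+\tfrac12\big)-S(x,x_1)\big(\mathsf A(x,x_1)-\tfrac12\big)\Big)\dd x=2\mathcal V+\mathsf A_0^2-\mathsf A_0 .
\]
In both cases $\E(\mathcal N-y)^2=\Sigma_\beta(y)+O_*(s_0)$.

Finally, $\Sigma_2'(y)=2\int_y^\infty\mathsf s^2$, so $|y\Sigma_\beta'(y)|\le C$. As $y=Ns\Phi'(\theta)(1+O_*(s_0))$, we may replace $y$ by $Ns\Phi'(\theta)$ with the same error. Choosing $\delta$ small in terms of $\phi$ completes the proof.
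\end{proof}

\end{document}
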